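\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zp}{\mathbb Z_{(p)}}

\title{A short proof of Sun's supercongruences for\\ Motzkin numbers and central trinomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.-W. Sun conjectured, and J.-C. Liu proved, evaluations modulo $p^2$ of
$\sum_{k<p}M_k^2$, $\sum_{k<p}kM_k^2$ and $\sum_{k<p}T_kM_k$, where $M_k$ and $T_k$ are the Motzkin numbers and the central trinomial coefficients. We give a short self-contained proof, which also works when the upper limit $p$ is replaced by any power of $p$. The three sums reduce by telescoping to one sum of squares. We evaluate that sum by shifting the exponent of its generating function in two opposite directions.
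\end{abstract}

\section{Introduction}

Let $T_n=\sum_j\binom n{2j}\binom{2j}j$ and $M_n=\sum_j\binom n{2j}\binom{2j}j\frac1{j+1}$. Their classical generating functions are
\begin{equation}\label{gf}
\sum_{n\ge0}T_nt^n=\frac1{\sqrt Q},\qquad
\sum_{n\ge0}M_nt^n=\frac{1-t-\sqrt Q}{2t^2},\qquad\text{where } Q=(1+t)(1-3t).
\end{equation}
Throughout, $p\ge5$ is a prime, $q=p^a$ with $a\ge1$, and $\eps=\left(\frac q3\right)=\pm1$.

\begin{theorem}\label{main}
Modulo $p^2$,
\[
\sum_{k=0}^{q-1}M_k^2\equiv\eps(2-6q),\qquad
\sum_{k=0}^{q-1}kM_k^2\equiv\eps(9q-1),\qquad
\sum_{k=0}^{q-1}T_kM_k\equiv\frac43\eps+\frac q6(1-9\eps).
\]
\end{theorem}

\paragraph{Previous work.}
The case $q=p$ was conjectured by Z.-W. Sun \cite[Conjecture 1.1]{Sun14}, who proved the third congruence modulo $p$. He later showed \cite{Sun22} that
\begin{equation}\label{sun}
\sum_{k=0}^{p-1}(2k+1)M_k^2\equiv12p\left(\frac p3\right)\pmod{p^2}.
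\end{equation}
Liu \cite{Liu} proved the conjecture, and his is the only earlier proof I know of. He passes to double sums of super Catalan numbers and then to three triple sums, which he evaluates by splitting into residue classes modulo $6$. His proof relies on \eqref{sun}, on congruences of Wolstenholme, Lehmer, Granville, Pan--Sun and Sun--Tauraso, on von Szily's identity, and on three harmonic-number identities proved by computer.

\paragraph{What is new.}
We prove Liu's theorem without any of these results, and extend it from $q=p$ to all powers of $p$. The proof needs no harmonic numbers, multiple sums, case distinctions or computer algebra. Its only arithmetic input is that $p\mid\binom qj$ for $0<j<q$. It also reproves \eqref{sun}. The key is the following congruence.

\begin{proposition}\label{key}
Let $d_k=(T_k+T_{k+1})/2$, so that $(d_k)=1,2,5,13,35,\dots$. Then
\[
\sum_{k=0}^{q-1}d_k^2\equiv\eps\pmod{p^2}.
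\]
\end{proposition}

The exponent shift in its proof is modelled on the well-known congruence
$\binom{-1/2}k^2\equiv\binom{(p-1)/2}k\binom{(-p-1)/2}k\pmod{p^2}$ for $0\le k<p$, used for example in \cite{ZHSun,Tau}. For coefficient extraction as a tool for congruences, see \cite{AZ,WC}. Telescoping with quadratic boundary terms, as in Section~\ref{sec:tel}, was applied to related sums by Hou and Li \cite{HL}. For $q=p$ the values \eqref{Tq} below are known (see \cite[\S3]{HL}); we include a proof.

\paragraph{Notation.}
Congruences are modulo $p^2$ unless stated otherwise. We write $\Zp$ for the ring of rationals with denominator prime to $p$, and $[t^n]$ for the coefficient of $t^n$. Put
\[
m=\frac{q-1}2,\qquad \eta=(-3)^m,\qquad \delta=\eta-\eps,\qquad r=3^q=3\eta^2.
\]

\section{Two coefficients}

\begin{lemma}\label{leg}
Let $u\ne v$ lie in $\Zp[\sqrt{-3}]$, and let
$\tau_n=[t^n]\bigl(1-2(u+v)t+(u-v)^2t^2\bigr)^{-1/2}$. Then
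\[
\tau_q\equiv u^q+v^q,\qquad \tau_{q-1}\equiv2(u-v)^{q-1}-\frac{u^q-v^q}{u-v}.
\]
\end{lemma}

\begin{proof}
We use the classical formula $\tau_n=\sum_j\binom nj^2u^jv^{n-j}$ for Legendre polynomials. (Both sides are the constant term in $x$ of $(1+x)^n(v+u/x)^n$.) It gives the first congruence at once. For the second, $\binom{q-1}j\equiv(-1)^j\pmod p$ for $0\le j<q$. Squaring the difference gives $\binom{q-1}j^2\equiv2(-1)^j\binom{q-1}j-1$. Now multiply by $u^jv^{q-1-j}$ and sum over $j$.
\end{proof}

Take first $u,v=(1\pm\sqrt{-3})/2$, so that $\tau_n=T_n$. These are the primitive sixth roots of unity and $q\equiv\eps\pmod6$, so $u^q+v^q=1$ and $u^q-v^q=\eps(u-v)$. Also $(u-v)^{q-1}=\eta$. Since $(u-v)^q\equiv u^q-v^q\pmod p$ and $u-v$ is a unit, we have $p\mid\delta$. The lemma gives
\begin{equation}\label{Tq}
T_q\equiv1,\qquad T_{q-1}\equiv2\eta-\eps=\eps+2\delta.
\end{equation}
Next take $u=4/3$, $v=1/3$, and add the two congruences of the lemma:
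\begin{equation}\label{f00}
[t^q]\frac{1+t}{\sqrt{(1-t/3)(1-3t)}}\equiv2+\frac2r.
\end{equation}

\section{Proof of Proposition \ref{key}}

Let $I$ be the ideal $(pt,t^q)$ of $\Zp[[t]]$. In any element of $I^2$, the coefficients of $t^0,\dots,t^q$ are divisible by $p^2$. If $h\in1+t\Zp[[t]]$, then $h^{1/2}\in1+t\Zp[[t]]$ because $p$ is odd, and so its $q$th power $h^{q/2}$ lies in $1+I$. Finally,
\begin{equation}\label{lin}
(1+x)^\alpha(1+y)^\beta\equiv1+\alpha x+\beta y\pmod{I^2}
\qquad(x,y\in I,\ \ \alpha,\beta\in\mathbb Z).
\end{equation}

\paragraph{Step 1: the sum becomes one coefficient.}
Let $D=(1+t)Q^{-1/2}$. Its coefficients are $D_0=1$ and $D_{k+1}=2d_k$. Put
\begin{align*}
A&=DQ^{q/2}=(1+t)^{m+1}(1-3t)^m,\\
B&=DQ^{-q/2}=(1+t)^{-m}(1-3t)^{-m-1},
\end{align*}
with coefficients $A_k$ and $B_k$. By \eqref{lin}, $A+B\equiv2D\pmod{I^2}$. So for $0\le k\le q$ we have $B_k\equiv2D_k-A_k$, and hence
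\[
D_k^2\equiv A_kB_k+(D_k-A_k)^2.
\]
Since $D-A\in I$, the last square vanishes modulo $p^2$ for $k<q$. The series $A$ is a polynomial of degree $q$ with $A_q=\eta$, so $D_q-A_q=T_q+T_{q-1}-\eta\equiv1+\delta$ by \eqref{Tq}. Moreover $\sum_{k=0}^qA_kB_k$ is the coefficient of $t^q$ in
\[
t^qA(1/t)\,B(t)=(1+t)(t-3)^m(1-3t)^{-m-1}.
\]
Summing over $0\le k\le q$ therefore gives
\begin{equation}\label{one}
1+4\sum_{k=0}^{q-1}d_k^2\equiv\eta\,f(1,-1)+(1+\delta)^2,
\end{equation}
where, for integers $\alpha$ and $\beta$,
\[
f(\alpha,\beta)=[t^q]\,(1+t)(1-t/3)^{(\alpha q-1)/2}(1-3t)^{(\beta q-1)/2}.
\]

\paragraph{Step 2: a symmetry determines that coefficient.}
Apply \eqref{lin} with $1+x=(1-t/3)^{q/2}$ and $1+y=(1-3t)^{q/2}$. It shows that $f$ is affine modulo $p^2$, that is, $f(\alpha,\beta)\equiv c_0+c_1\alpha+c_2\beta$ for some constants $c_i\in\Zp$. We know three facts about $f$.
\begin{itemize}
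\item $f(0,0)\equiv2+2/r$, by \eqref{f00}.
\item $f(1,1)=1$, since it is the leading coefficient of $(1+t)(1-t/3)^m(1-3t)^m$.
\item $f(3,1)=-f(1,3)/r$. Indeed, $f(3,1)$ is the middle coefficient of the polynomial $F=(1+t)(1-t/3)^{m+q}(1-3t)^m$ of degree $2q$. So it is also the middle coefficient of
\[
t^{2q}F(1/t)=-r^{-1}(1+t)(1-t/3)^m(1-3t)^{m+q}.
\]
\end{itemize}
Because $f$ is affine,
\[
(1-1/r)f(1,3)=f(1,3)+f(3,1)\equiv4f(1,1)-2f(0,0)\equiv-4/r.
\]
Now $r-1=3(\eps+\delta)^2-1\equiv2(1+3\eps\delta)$ is a unit. Hence $f(1,3)\equiv-4/(r-1)\equiv-2+6\eps\delta$, and
\[
f(1,-1)\equiv2f(1,1)-f(1,3)\equiv4-6\eps\delta.
\]
As $\delta^2\equiv0$, the right side of \eqref{one} is congruent to
\[
(\eps+\delta)(4-6\eps\delta)+1+2\delta\equiv1+4\eps.
\]
This proves Proposition \ref{key}.\qed

\section{Proof of Theorem \ref{main}}\label{sec:tel}

Put $S_k=(T_{k+1}-T_k)/2$, so that $d_k=T_k+S_k$. Multiply the second series in \eqref{gf} by $2t^2$ and by $2t$, and differentiate. This gives
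\[
2\sum_{k\ge0}(k+2)M_kt^{k+1}=\frac{1+3t}{\sqrt Q}-1,\qquad
2\sum_{k\ge0}(k+1)M_kt^{k+2}=\frac{1-t}{\sqrt Q}-1.
\]
Comparing coefficients,
\begin{equation}\label{rec}
(k+2)M_k=2T_k+S_k,\qquad (k+1)M_k=S_{k+1}.
\end{equation}
Thus $T_{k+1}=T_k+2S_k$ and $S_{k+1}=2T_k+S_k-M_k$.

Put $R_k=T_k-S_k$ and $G_k=6R_kS_k-(4k+1)R_k^2$, and write $\Delta X_k=X_{k+1}-X_k$. We claim that
\begin{align}
\Delta(T_k^2+S_k^2)&=4d_k^2-(2k+3)M_k^2,\label{t1}\\
\Delta(T_kS_k)&=2d_k^2+3T_kM_k-(2k+4)M_k^2,\label{t2}\\
\Delta G_k&=(2k+1)M_k^2.\label{t3}
\end{align}
To check these, drop the index $k$. The left sides of \eqref{t1} and \eqref{t2} are
\begin{align*}
(T+2S)^2+(2T+S-M)^2-T^2-S^2&=4(T+S)^2-2(2T+S)M+M^2,\\
(T+2S)(2T+S-M)-TS&=2(T+S)^2+3TM-2(2T+S)M,
\end{align*}
and $2T+S=(k+2)M$. For \eqref{t3}, put $R'=R_{k+1}$. Then $R+R'=M$ and $3S=(k+2)M-2R$, so
\[
G_k=2(k+2)RM-(4k+5)R^2,\qquad G_{k+1}=6(k+1)R'M-(4k+5)R'^2.
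\]
Since $R'^2-R^2=M(R'-R)$, the difference is $(2k+1)M(R+R')=(2k+1)M^2$, as claimed.

Now sum over $0\le k<q$. At the lower end, $T_0=1$ and $S_0=0$. At the upper end, $T_q\equiv1$. Also $2(q+1)M_{q-1}=T_q+3T_{q-1}\equiv1+3\eps\pmod p$ by \eqref{rec} and \eqref{Tq}, so
\[
S_q=qM_{q-1}\equiv s:=q(1+3\eps)/2,\qquad s^2\equiv qs\equiv0.
\]
With Proposition \ref{key}, identities \eqref{t1} and \eqref{t3} give
\begin{align*}
\sum_{k=0}^{q-1}(2k+3)M_k^2&\equiv4\eps,\\
\sum_{k=0}^{q-1}(2k+1)M_k^2&\equiv6s-(4q+1)(1-2s)+1\equiv8s-4q=12q\eps.
\end{align*}
For $q=p$ the second line is \eqref{sun}. Solving these two congruences yields
\[
\sum_{k=0}^{q-1}M_k^2\equiv\eps(2-6q),\qquad \sum_{k=0}^{q-1}kM_k^2\equiv\eps(9q-1).
\]
Finally, \eqref{t2} gives
\[
3\sum_{k=0}^{q-1}T_kM_k\equiv s-2\eps+\sum_{k=0}^{q-1}(2k+4)M_k^2
\equiv s-2\eps+\eps(6-6q)=4\eps+\frac q2(1-9\eps).
\]
Dividing by $3$ completes the proof.\qed

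\end{document}
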